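\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\str#1{\mathbf{#1}}
\def\Monoid{{\mathfrak M}}
\def\gen{\langle S\rangle}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{A short proof that generalised metric spaces are Ramsey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril proved that finite convexly ordered metric spaces over any distance monoid form a Ramsey class. We derive their theorem from one application of the Graham--Rothschild theorem. The Ramsey object is a power of a finite set of distances with the maximum metric, and the same argument covers archimedean and non-archimedean monoids.
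\end{abstract}
\maketitle

\section{Introduction}

Finite linearly ordered metric spaces form a Ramsey class by a theorem of Ne\v set\v ril~\cite{Nes}. When the distances are confined to a set $S$ of reals, being close to each other may become an equivalence relation, and the order then has to respect it. Nguyen Van Th\'e~\cite{NVT} treated ultrametric spaces and small sets $S$. Hubi\v cka and Ne\v set\v ril~\cite{HN} treated all closed sets $S$ for which amalgamation is possible. Conant's distance monoids give a common setting for these results.

\begin{definition}[Conant~\cite{Con}]
A \emph{distance monoid} $\Monoid=(M,\oplus,\preceq,0)$ is a commutative monoid with a linear order in which the identity $0$ is the least element and $\oplus$ is non-decreasing in each argument. An \emph{$\Monoid$-metric space} is a set $X$ with a symmetric function $d\colon X^2\to M$ which vanishes exactly on the diagonal and satisfies $d(x,z)\preceq d(x,y)\oplus d(y,z)$.
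\end{definition}

An \emph{embedding} of linearly ordered $\Monoid$-metric spaces is a map which preserves the distances and the order, and its image is a \emph{copy}. We write $\str C\longrightarrow(\str B)^{\str A}_k$ if, however the copies of $\str A$ in $\str C$ are coloured with $k$ colours, some copy of $\str B$ in $\str C$ has all its copies of $\str A$ in one colour. A class is \emph{Ramsey} if it contains such a $\str C$ for all its members $\str A,\str B$ and all $k\geq1$. Our aim is a new proof of the following result. Convex orders are recalled in Definition~\ref{def:convex}.

\begin{theorem}[Hubi\v cka, Kone\v cn\'y, Ne\v set\v ril~\cite{HKN}]\label{thm:main}
Let $\Monoid$ be any distance monoid. Then the finite convexly ordered $\Monoid$-metric spaces form a Ramsey class.
\end{theorem}

The proof in~\cite{HKN}, later generalised by Kone\v cn\'y~\cite{Kon}, represents balls by new vertices, develops a completion procedure for the resulting structures and bounds the size of the obstacles to completion. It then applies the main theorem of~\cite{HN}, which rests on an iterated partite construction. We need none of these steps. Instead we order the Lipschitz functions on a space so that restriction to a subspace is a rigid surjection (Proposition~\ref{prop:rigid}), and we use these functions as coordinates.

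Section~\ref{sec:prelim} defines convex orders. Section~\ref{sec:previous} states the Graham--Rothschild theorem, which is the only result we use without proof, and describes the earlier work on which we build. In Section~\ref{sec:subtraction} we choose a finite alphabet of distances, and in Section~\ref{sec:general} we prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Fix a distance monoid $\Monoid$, and write $n\times a$ for the sum of $n$ copies of $a\in M$. On any $\Monoid$-metric space put
\[
x\sim_a y\quad\Longleftrightarrow\quad d(x,y)\preceq n\times a\ \text{ for some }n\geq1.
\]
This is an equivalence relation by the triangle inequality. The relation $\sim_0$ is equality, and $\sim_a$ refines $\sim_b$ when $a\preceq b$.

\begin{definition}\label{def:convex}
A linear order on an $\Monoid$-metric space is \emph{convex} if, for every $a\in M$, all classes of $\sim_a$ are intervals.
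\end{definition}

This is the notion of~\cite{HKN}, where it is phrased using \emph{blocks}, namely $\{0\}$ and the non-zero parts of maximal archimedean submonoids. The block of $a$ consists of those $b$ for which $a\preceq n\times b$ and $b\preceq n\times a$ for some $n$. Hence $x\sim_a y$ says exactly that $d(x,y)$ is bounded by a member of this block, and the relations $\sim_a$ are the block equivalences of~\cite{HKN}.

\section{Previous work --- rigid surjections}\label{sec:previous}

A surjection $q\colon P\to Q$ between finite linearly ordered sets is \emph{rigid} if the map $t\mapsto\min q^{-1}(t)$ is increasing. Compositions of rigid surjections are rigid. We write $[N]=\{1,\dots,N\}$. The classical dual Ramsey theorem reads as follows (see~\cite[Theorem~2.5]{Sol} for this formulation).

\begin{theorem}[Graham, Rothschild~\cite{GR}]\label{thm:GR}
Let $P,Q$ be non-empty finite linearly ordered sets and let $k\geq1$. There is $N$ such that, for every $k$-colouring of the rigid surjections $[N]\to Q$, there is a rigid surjection $w\colon[N]\to P$ for which the set
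\[
\{q\circ w : q\colon P\to Q\text{ is a rigid surjection}\}
\]
is monochromatic.
\end{theorem}

The work closest to ours is that of Ma\v sulovi\'c~\cite{Mas}. Extending an argument for graphs~\cite[Theorem~12.13]{Pro}, he deduced the Ramsey property of posets with a linear extension from the Graham--Rothschild theorem. He then transferred it, by separate encodings, to ordered real metric spaces and to convexly ordered ultrametric spaces. Our final colouring argument is an instance of his transfer principle, and our order on functions is an analogue of the lexicographic orders on sets used there.

Dual Ramsey theorems have been combined with the supremum metric to obtain approximate Ramsey results in~\cite{BLLM,BRHK}. They also give finite big Ramsey degrees for Urysohn spaces with finitely many distances~\cite{Hub,BCH}, and the authors of~\cite{BCH} remark that their method can be adapted to yield Ramsey classes. What we add is an encoding which works over every distance monoid and is compatible with convex orders.

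\section{Subtraction of distances}\label{sec:subtraction}

Fix a finite set $S\subseteq M$ containing $0$, and let $\gen$ be the submonoid it generates.

The set $\gen$ is well-ordered, by the usual argument for Dickson's lemma. Given an infinite sequence in $\gen$, write each term as a sum of elements of $S$. By passing to a subsequence once for each $s\in S$, we can make the number of summands equal to $s$ non-decreasing. The resulting subsequence is non-decreasing in $\preceq$, so the original sequence was not strictly decreasing.

For $r,m\in\gen$ we may therefore define $r\ominus m$ as the least $t\in\gen$ with $r\preceq m\oplus t$. (Note that $t=r$ satisfies this inequality.) Thus, for $r,m,t\in\gen$,
\begin{equation}\label{eq:adj}
r\ominus m\preceq t\quad\Longleftrightarrow\quad r\preceq m\oplus t.
\end{equation}
It follows that $r\ominus m$ is non-decreasing in $r$ and non-increasing in $m$, and that $r\ominus m\preceq r\ominus0=r$. Moreover
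\begin{equation}\label{eq:iter}
(r\ominus m)\ominus m'=r\ominus(m\oplus m'),
\end{equation}
since each side is at most $t$ exactly when $r\preceq m\oplus m'\oplus t$. Our alphabet is
\[
D=\{s\ominus m : s\in S,\ m\in\gen\}.
\]
The idea of the next lemma comes from the work of Blok and van Alten~\cite{BvA} on the finite embeddability property of residuated structures.

\begin{lemma}\label{lem:finite}
The set $D$ is finite and contains $S$. If $r\in D$ and $m\in\gen$, then $r\ominus m\in D$.
\end{lemma}
\begin{proof}
We have $s=s\ominus0$, and the last claim follows from~\eqref{eq:iter}. If $D$ were infinite, then for some $s\in S$ the well-ordered set $\{s\ominus m:m\in\gen\}$ would contain an infinite sequence $s\ominus m_1\prec s\ominus m_2\prec\cdots$. This forces $m_1\succ m_2\succ\cdots$, which is impossible in $\gen$.
\end{proof}

For $r,s\in D$ let $\delta(r,s)$ be the least $t\in\gen$ such that $r\preceq s\oplus t$ and $s\preceq r\oplus t$ (compare the generalised difference in~\cite{Con2}). This is an $\Monoid$-metric on $D$. Indeed, it is symmetric and vanishes exactly on the diagonal, and the triangle inequality follows from
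\[
r\preceq s\oplus\delta(r,s)\preceq t\oplus\delta(s,t)\oplus\delta(r,s)
\]
and the same estimate with $r$ and $t$ exchanged. If $r\preceq s\preceq t$, then $\delta(r,s)=s\ominus r\preceq t\ominus r=\delta(r,t)$. So $\preceq$ is a convex order on $(D,\delta)$.

\begin{example}
Let $\varepsilon$ be a positive infinitesimal and take $S=\{0,\varepsilon,1,2+3\varepsilon\}$ with ordinary addition. Then $\gen$ has infinitely many elements below $1$, whereas $D$ consists of the twelve elements $i+j\varepsilon$ with $i\in\{0,1,2\}$ and $j\in\{0,1,2,3\}$. Here $1\ominus\varepsilon=1$. Equalities of this kind are the reason why Proposition~\ref{prop:rigid} needs convexity.
\end{example}

\section{General distance monoids}\label{sec:general}

We keep $S$ and $D$ from Section~\ref{sec:subtraction}. By an \emph{$S$-space} we mean a non-empty finite convexly ordered $\Monoid$-metric space whose distances lie in $S$.

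\subsection{Convex ordering of words}

Let $\str C_N$ be the set $D^N$ with the $\Monoid$-metric
\[
d(u,v)=\max_{i\in[N]}\delta(u_i,v_i).
\]
To order it, list the distinct relations $\sim_a$ ($a\in M$) on the finite space $(D,\delta)$ as $E_1\supsetneq\dots\supsetneq E_p$. Let $\pi_j\colon D\to D$ send each element to the least member of its $E_j$-class. These classes are intervals, so $\pi_j$ is non-decreasing. Since $E_p$ is equality, $\pi_p$ is the identity. Applying $\pi_j$ to words letter by letter, define the \emph{key} of $u\in D^N$ to be the concatenation
\[
\pi_1(u)\,\pi_2(u)\cdots\pi_p(u)\in D^{pN}.
\]
Distinct words have distinct keys. We order $\str C_N$ by comparing keys lexicographically.

\begin{lemma}\label{lem:order}
The order of $\str C_N$ is convex. Moreover, distinct words $u,v$ satisfy $u<v$ provided that
\begin{equation}\label{eq:swap}
\text{whenever $u_i\succ v_i$, there is $h<i$ with $(u_h,v_h)=(v_i,u_i)$.}
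\end{equation}
\end{lemma}
\begin{proof}
Let $a\in M$, and let $E_j$ be the relation $\sim_a$ on $D$. Then $u\sim_a v$ if and only if $u_i\mathrel{E_j}v_i$ for all $i$, that is, if and only if the keys of $u$ and $v$ share their first $jN$ letters. Hence the classes of $\sim_a$ are intervals.

Now assume~\eqref{eq:swap}, and let $\pi_j(u_i)\neq\pi_j(v_i)$ be the first difference between the keys. If $u_i\succ v_i$, then~\eqref{eq:swap} gives an earlier difference $\pi_j(u_h)\neq\pi_j(v_h)$. So $u_i\prec v_i$, and therefore $\pi_j(u_i)\prec\pi_j(v_i)$.
\end{proof}

\subsection{Lipschitz functions}

For an $S$-space $\str X$, let $\Lip(\str X)$ be the finite set of all $f\colon X\to D$ such that $\delta(f(x),f(y))\preceq d(x,y)$ for all $x,y\in X$. By~\eqref{eq:adj}, an equivalent condition is
\begin{equation}\label{eq:lip}
f(x)\ominus d(x,y)\preceq f(y)\qquad\text{for all }x,y\in X.
\end{equation}
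List the pairs $(r,x)\in D\times X$ by \emph{decreasing} $r$ and, for equal $r$, by increasing $x$. The \emph{code} of $f$ is the zero-one sequence indexed by this list which has $1$ at position $(r,x)$ exactly when $r\preceq f(x)$. Put $f\lhd g$ if the code of $f$ is lexicographically smaller than the code of $g$. This is a linear order on $\Lip(\str X)$ extending the pointwise order.

The following proposition is the heart of the proof.

\begin{proposition}\label{prop:rigid}
If $e\colon\str X\to\str Y$ is an embedding of $S$-spaces, then the map $e^*\colon\Lip(\str Y)\to\Lip(\str X)$ given by $e^*(f)=f\circ e$ is a rigid surjection.
\end{proposition}
\begin{proof}
We may assume that $e$ is an inclusion. For $f\in\Lip(\str X)$ and $y\in Y$ put, as in McShane's extension formula~\cite{McS},
\[
\hat f(y)=\max_{x\in X}\bigl(f(x)\ominus d(x,y)\bigr).
\]
This lies in $D$ by Lemma~\ref{lem:finite}. For $x\in X$ and $y,z\in Y$ we have
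\[
f(x)\preceq d(x,z)\oplus\hat f(z)\preceq d(x,y)\oplus d(y,z)\oplus\hat f(z).
\]
By~\eqref{eq:adj} this gives $\hat f(y)\preceq d(y,z)\oplus\hat f(z)$, so $\hat f\in\Lip(\str Y)$. By~\eqref{eq:lip}, $\hat f$ extends $f$ and lies pointwise below every extension of $f$ in $\Lip(\str Y)$. Thus $e^*$ is surjective and $\hat f$ is the $\lhd$-least preimage of $f$. It remains to show that $f\lhd g$ implies $\hat f\lhd\hat g$.

Let $(r,z)$ be the first position at which the codes of $f$ and $g$ differ, so that
\[
f(z)\prec r\preceq g(z).
\]
The codes of $\hat f$ and $\hat g$ differ there in the same way. Suppose that nevertheless $\hat g\lhd\hat f$. Then some position $(s,y)$ before $(r,z)$ satisfies $\hat g(y)\prec s\preceq\hat f(y)$. Choose $x\in X$ such that $\hat f(y)=f(x)\ominus m$, where $m=d(x,y)$. From
\[
g(x)\ominus m\preceq\hat g(y)\prec f(x)\ominus m
\]
we get $g(x)\prec f(x)$. So $x\neq z$, and the codes of $f$ and $g$ differ at $(f(x),x)$. This position therefore comes after $(r,z)$.

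The positions $(s,y)$, $(r,z)$, $(f(x),x)$ thus occur in this order, and hence
\[
s\succeq r\succeq f(x)\succeq f(x)\ominus m\succeq s.
\]
Equality holds throughout. Consequently $y<z<x$ and $f(x)=r=r\ominus m$. Since $x\sim_m y$, convexity gives $d(x,z)\preceq n\times m$ for some $n$. Now~\eqref{eq:lip} and~\eqref{eq:iter} yield
\[
f(z)\succeq r\ominus d(x,z)\succeq r\ominus(n\times m)=r,
\]
contradicting $f(z)\prec r$.
\end{proof}

For a map $w\colon[N]\to\Lip(\str X)$, written $i\mapsto w_i$, define $\Phi_w\colon X\to D^N$ by
\[
\Phi_w(x)=(w_1(x),\dots,w_N(x)).
\]
This is a version of Fr\'echet's embedding of a metric space into $\ell_\infty$.

\begin{lemma}\label{lem:embedding}
If $\str X$ is an $S$-space and $w\colon[N]\to\Lip(\str X)$ is a rigid surjection, then $\Phi_w$ is an embedding of $\str X$ into $\str C_N$.
\end{lemma}
\begin{proof}
Let $x<y$ in $\str X$, and put $u=\Phi_w(x)$ and $v=\Phi_w(y)$. Writing a function $f$ as $(f(x),f(y))$, identify $\Lip(\{x,y\})$ with
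\[
P=\{(r,s)\in D^2:\delta(r,s)\preceq d(x,y)\}.
\]
The map $i\mapsto(u_i,v_i)$ is $w$ followed by restriction to $\{x,y\}$. By Proposition~\ref{prop:rigid} it is a rigid surjection $[N]\to P$.

The maximum of $\delta$ on $P$ is $d(x,y)$, attained at $(0,d(x,y))$. So surjectivity gives $d(u,v)=d(x,y)$, and in particular $u\neq v$. If $(r,s)\in P$ and $r\succ s$, then $(s,r)\in P$ and $(s,r)\lhd(r,s)$, as the two codes first differ at position $(r,x)$. So rigidity gives~\eqref{eq:swap}, and $u<v$ by Lemma~\ref{lem:order}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\str A,\str B$ be finite convexly ordered $\Monoid$-metric spaces and let $k\geq1$. We may assume that $\str A$ is non-empty and embeds into $\str B$, since otherwise $\str B\longrightarrow(\str B)^{\str A}_k$. Let $S$ be the set of distances of $\str B$, including $0$, so that $\str A$ and $\str B$ are $S$-spaces. Take $N$ from Theorem~\ref{thm:GR} for $P=\Lip(\str B)$, $Q=\Lip(\str A)$ and $k$ colours. By Lemmas~\ref{lem:finite} and~\ref{lem:order}, $\str C_N$ is a finite convexly ordered $\Monoid$-metric space. We claim that $\str C_N\longrightarrow(\str B)^{\str A}_k$.

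Let the copies of $\str A$ in $\str C_N$ be coloured with $k$ colours. Using Lemma~\ref{lem:embedding}, give each rigid surjection $v\colon[N]\to\Lip(\str A)$ the colour of the copy $\Phi_v(\str A)$. Let $w\colon[N]\to\Lip(\str B)$ be the rigid surjection provided by Theorem~\ref{thm:GR}. By Lemma~\ref{lem:embedding} again, $\Phi_w(\str B)$ is a copy of $\str B$. Each copy of $\str A$ inside it is the image of
\[
\Phi_w\circ e=\Phi_{e^*\circ w}
\]
for some embedding $e\colon\str A\to\str B$. Since $e^*$ is a rigid surjection by Proposition~\ref{prop:rigid}, the colour of this copy does not depend on $e$.
\end{proof}

\section{Conclusion}

The proof gives explicit Ramsey objects. A single sequence $\str C_1,\str C_2,\dots$ serves all spaces with distances in a given finite set $S$, and the required $N$ is one Graham--Rothschild number, for sets of size at most $|D|^{|A|}$ and $|D|^{|B|}$.

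Hubi\v cka, Kone\v cn\'y, Ne\v set\v ril and Sauer~\cite{HKNS} recently deduced from Theorem~\ref{thm:main} the Ramsey property of convexly ordered metric spaces with distances in any set of reals satisfying the 4-values condition. That Ramsey property therefore also follows without the partite construction. On the other hand, we used the linearity of $\preceq$ throughout, and we make no claim about the partially ordered semigroups of~\cite{Kon}.

\begin{thebibliography}{99}

\bibitem{BCH} M. Balko, D. Chodounsk\'y, J. Hubi\v cka, M. Kone\v cn\'y, J. Ne\v set\v ril and L. Vena, \emph{Big Ramsey degrees and forbidden cycles}, arXiv:2105.12184.

\bibitem{BLLM} D. Barto\v sov\'a, J. Lopez-Abad, M. Lupini and B. Mbombo, \emph{The Ramsey property for Banach spaces and Choquet simplices}, arXiv:1708.01317.

\bibitem{BRHK} T. Bice, N. de Rancourt, J. Hubi\v cka and M. Kone\v cn\'y, \emph{Oscillation stability by the Carlson--Simpson theorem}, arXiv:2501.18552.

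\bibitem{BvA} W. J. Blok and C. J. van Alten, \emph{The finite embeddability property for residuated lattices, pocrims and BCK-algebras}, Algebra Universalis \textbf{48} (2002), 253--271.

\bibitem{Con2} G. Conant, \emph{Distance structures for generalized metric spaces}, Ann. Pure Appl. Logic \textbf{168} (2017), 622--650.

\bibitem{Con} G. Conant, \emph{Extending partial isometries of generalized metric spaces}, Fund. Math. \textbf{244} (2019), 1--16.

\bibitem{GR} R. L. Graham and B. L. Rothschild, \emph{Ramsey's theorem for $n$-parameter sets}, Trans. Amer. Math. Soc. \textbf{159} (1971), 257--292.

\bibitem{Hub} J. Hubi\v cka, \emph{Big Ramsey degrees using parameter spaces}, arXiv:2009.00967.

\bibitem{HKN} J. Hubi\v cka, M. Kone\v cn\'y and J. Ne\v set\v ril, \emph{Conant's generalised metric spaces are Ramsey}, Contrib. Discrete Math. \textbf{16} (2021); arXiv:1710.04690.

\bibitem{HKNS} J. Hubi\v cka, M. Kone\v cn\'y, J. Ne\v set\v ril and N. Sauer, \emph{Ramsey expansions of $S$-metric spaces}, arXiv:2610.26167.

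\bibitem{HN} J. Hubi\v cka and J. Ne\v set\v ril, \emph{All those Ramsey classes (Ramsey classes with closures and forbidden homomorphisms)}, Adv. Math. \textbf{356} (2019), 106791.

\bibitem{Kon} M. Kone\v cn\'y, \emph{Semigroup-valued metric spaces}, arXiv:1810.08963.

\bibitem{Mas} D. Ma\v sulovi\'c, \emph{Pre-adjunctions and the Ramsey property}, European J. Combin. \textbf{70} (2018), 268--283; arXiv:1609.06832.

\bibitem{McS} E. J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{Nes} J. Ne\v set\v ril, \emph{Metric spaces are Ramsey}, European J. Combin. \textbf{28} (2007), 457--468.

\bibitem{NVT} L. Nguyen Van Th\'e, \emph{Structural Ramsey theory of metric spaces and topological dynamics of isometry groups}, Mem. Amer. Math. Soc. \textbf{206} (2010); arXiv:0804.1593.

\bibitem{Pro} H. J. Pr\"omel, \emph{Ramsey theory for discrete structures}, Springer, 2013.

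\bibitem{Sol} S. Solecki, \emph{Dual Ramsey theorem for trees}, arXiv:1502.04442.

\end{thebibliography}
\end{document}
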